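# The crystal of multiparameter persistence: connected in two parameters, universal in three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiraoka and Yahiro constructed a Kashiwara crystal on the irreducible components of the varieties of persistence modules over a grid. They computed it, and proved it connected, for one parameter and for the 2×2 grid. For every two-parameter grid we prove that the crystal is generated by the zero module, and we give a rule on barcodes for its operators. For every n×2 grid we describe the whole crystal in closed form. Generation by the zero module fails for all grids with three or more parameters. Large three-parameter grids have infinitely many connected components, and every stable birational class defined over the algebraic closure of the prime field occurs for some three-parameter grid.

## 1. Introduction

The field $\Bbbk$ is algebraically closed, of any characteristic, and $[n]=\{1,\dots,n\}$. For a finite poset $P$ and $\nu\in\mathbb N^P$, let $\operatorname{Rep}_P(\nu)$ be the variety of functors from $P$ to vector spaces taking $i$ to $\Bbbk^{\nu_i}$. Let $B(P)$ be the set of irreducible components of all these varieties. A *grid* is a product $G=[m_1]\times\dots\times[m_d]$. We write $u\in B(G)$ for the component consisting of the zero module.

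### Known results

Adapting the construction of Kashiwara and Saito [KS], Hiraoka and Yahiro [HY] proved that $B(G)$ is a crystal for the Cartan matrix of the grid graph. For $G=[n]$ and $G=[2]\times[2]$ they listed its elements, computed its operators and proved that it is connected. They note that the components for larger grids are not well understood. I know of no later results on this crystal.

For any triangular algebra, Bobiński and Schröer [BS] construct one component in each dimension vector, the generically $\tau$-regular one, by iterated generic extensions by simple modules. Universality of singularities is known for related torus-equivariant moduli spaces in dimension at least four, by Payne [P] and Schmiermann [Sm].

### Two parameters

Let $G=[n]\times[m]$. Each column $M_{p,1}\to\dots\to M_{p,m}$ of a module is a direct sum of interval modules. Its *barcode* is the resulting multiset of intervals $[a,b]\subset[m]$. The bar $[a,b]$ is *born* at $a$ and *ends* at $b$.

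Let $\mathcal T$ be the set of $n$-tuples $x=(x_1,\dots,x_n)$ of barcodes, and put $x_0=x_{n+1}=\varnothing$. For $i=(p,q)\in[n+1]\times[m+1]$ and $q\le b\le m+1$ define
$$s_i^x(b)=\#\{[q,c]\in x_p: c\ge b\}-\#\{[q,c]\in x_{p-1}: c\ge b\},\qquad \varepsilon_i(x)=\max_b s_i^x(b).$$
For $i=(p,q)\in G$ write $i^+=(p+1,q+1)$, and regard $[q+1,q]$ as an empty bar. Define operators as follows.

* Let $b+1$ be the smallest maximizer of $s^x_{i^+}$. If $b$ maximizes $s_i^x$, then $\tilde f_ix$ is obtained by replacing one bar $[q+1,b]$ of $x_p$ by $[q,b]$. Otherwise $\tilde f_ix=0$.
* Let $b$ be the largest maximizer of $s_i^x$. If $b\le m$ and $b+1$ maximizes $s^x_{i^+}$, then $\tilde e_ix$ is obtained by replacing one bar $[q,b]$ of $x_p$ by $[q+1,b]$. Otherwise $\tilde e_ix=0$.

In each case the required bar exists by the extremal choice of $b$. Put $\mathrm{wt}(x)=-\sum\nu_i\alpha_i$, where $\nu_{p,q}$ counts the bars of $x_p$ containing $q$, and put $\varphi_i=\varepsilon_i+\langle h_i,\mathrm{wt}\rangle$. At vertices $j$ outside $G$, the numbers $\nu_j$ and $\varepsilon_j$ are zero.

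**Theorem 1.** *Let $G=[n]\times[m]$, with $n,m$ arbitrary.*

*(a) If $Z\in B(G)$ has $\varepsilon_i(Z)>0$ and $\varepsilon_{i^+}(Z)=0$, then $\tilde e_iZ\neq0$. Every element of $B(G)$ has the form $\tilde f_{i_1}\cdots\tilde f_{i_l}u$. In particular $B(G)$ is connected.*

*(b) $\mathcal T$ is a crystal. Let $x(Z)\in\mathcal T$ consist of the column barcodes of a general module in $Z$. The map $Z\mapsto x(Z)$ is injective and preserves $\mathrm{wt},\varepsilon_i,\varphi_i$. For all $Y,Z\in B(G)$,*
$$\tilde f_iY=Z\iff \tilde f_i\,x(Y)=x(Z).$$

Thus the crystal graph of $B(G)$ is an induced subgraph of that of $\mathcal T$. For the ladders $[n]\times[2]$, which have infinite representation type when $n\ge5$ [EH], we also identify its vertex set.

**Theorem 2.** *Let $G=[n]\times[2]$. Let $k_p,r_p,c_p$ be the multiplicities of $[1,1],[1,2],[2,2]$ in $x_p$. Then $x$ comes from $B(G)$ if and only if*
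$$\text{for all }1\le a\le b\le n:\qquad \min_{a\le p\le b}k_p\le k_{a-1}\quad\text{or}\quad\min_{a\le p\le b}c_p\le c_{b+1}.\tag{$*$}$$
*The edges $x\to\tilde f_ix$ of $B(G)$ are exactly the following moves between tuples satisfying $(*)$.*

| $i$ | conditions on $x$ | move |
|---|---|---|
| $(p,2)$ | $c_p\ge c_{p-1}$ | $c_p\mapsto c_p+1$ |
| $(p,1)$ | $c_p\le c_{p+1}$, $\;k_p\ge k_{p-1}$, $\;k_p+r_p\ge k_{p-1}+r_{p-1}$ | $k_p\mapsto k_p+1$ |
| $(p,1)$ | $c_p>c_{p+1}$, $\;k_p\le k_{p-1}$, $\;r_p\ge r_{p-1}$ | $(r_p,c_p)\mapsto(r_p+1,c_p-1)$ |

### Three or more parameters

**Theorem 3.** *Let $G$ be a grid.*

*(a) If at least three of the $m_j$ exceed $1$, then infinitely many elements of $B(G)$ are killed by all $\tilde e_i$. Hence the $\tilde f_i$ generate $B(G)$ from $u$ if and only if at most two of the $m_j$ exceed $1$.*

*(b) If $G$ contains $[45]^3$ as a subposet, then $B(G)$ has infinitely many connected components.*

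*(c) Let $X$ be an irreducible variety defined over the algebraic closure of the prime field. There is an $N$ such that, whenever $G$ contains $[N]^3$, some connected component of $B(G)$ consists of varieties stably birational to $X$.*

Subposets always carry the induced order. The hypothesis on $X$ is natural, since all elements of $B(G)$ are defined over that field. Three parameters are needed in (c): by Theorem 1(a) and Lemma 4 below, every component in two parameters is stably rational.

Hiraoka and Yahiro propose using the graph metric of the crystal to study stability. Our results show that this metric is always finite in two parameters, and takes the value $\infty$ on large three-parameter grids.

Two questions are not settled here. For $n,m\ge3$ we give no closed-form test for membership in the image of $B(G)\to\mathcal T$. We also do not decide connectedness for the grids with three or more parameters that are not covered by (b).

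## 2. The operators and two invariants

We recall the definitions of [HY, §3]. Fix a grid $G$ and a vertex $i$, with simple module $S_i$. Put $\varepsilon_i(M)=\dim\operatorname{Hom}(M,S_i)$, the dimension of the joint cokernel of the arrows into $i$. For a component $Z$, let $\varepsilon_i(Z)$ be the generic value.

For a module $N$, let $C_i(N)$ be the space of tuples $(v_j\in N_j)$, indexed by the arrows $i\to j$, such that $v_j$ and $v_{j'}$ have the same image in $N_{j\vee j'}$. Adjoining to $N_i$ a vector $w$ with $w\mapsto v_j$ gives an extension $0\to N\to M\to S_i\to0$. Every extension arises in this way.

Let $\mathcal C$ be the variety of triples $(N,M,\iota)$, where $N\in\operatorname{Rep}_G(\nu-1_i)$, $M\in\operatorname{Rep}_G(\nu)$, and $\iota:N\to M$ is an injective morphism. Let $\pi_1,\pi_2$ be the projections to $N$ and $M$. (In [HY] the map $M\to S_i$ is recorded as well. This only adds a nonzero scalar.)

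A point above $N$ is given by an injective graded linear map $\iota$ and, after a local choice of $w$, an element of $C_i(N)$. A point above $M$ is given by a point of $\mathbb P\operatorname{Hom}(M,S_i)$ and a graded basis of its kernel.

For a component $Y$, let $Y^\circ\subset Y$ be the open set where $\dim C_i$ is minimal. For a component $Z$ with $\varepsilon_i(Z)>0$, let $Z^\bullet\subset Z$ be the open set where $\varepsilon_i$ is minimal. By the preceding description, $\pi_1^{-1}Y^\circ\to Y^\circ$ and $\pi_2^{-1}Z^\bullet\to Z^\bullet$ are composites of Zariski locally trivial fibrations with irreducible rational fibres. Hence
$$F_iY=\overline{\pi_2\pi_1^{-1}Y^\circ},\qquad E_iZ=\overline{\pi_1\pi_2^{-1}Z^\bullet}$$
are irreducible. By definition, $\tilde f_iY=F_iY$ and $\tilde e_iZ=E_iZ$ when these sets are components. In all other cases the operators give $0$. The main theorem of [HY] says that this is a crystal. In particular, $\tilde f_iY=Z$ if and only if $\tilde e_iZ=Y$.

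The group $\operatorname{Aut}(\Bbbk)$ acts on matrix entries, and hence on $B(G)$. The orbits are finite, since the action preserves dimension vectors.

**Lemma 4.** *The stable birational class and the stabilizer in $\operatorname{Aut}(\Bbbk)$ are constant on each connected component of $B(G)$.*

*Proof.* Let $Z=\tilde f_iY$. Then $\pi_1^{-1}Y^\circ$ dominates $Z$, and $\pi_2^{-1}Z^\bullet$ dominates $Y$. Their intersection is therefore dense and open in both, so it is stably birational to both $Y$ and $Z$.

Field automorphisms preserve ranks and act by Zariski homeomorphisms on all the varieties involved. So they commute with $\tilde e_i$ and $\tilde f_i$, and an automorphism fixes $Y$ if and only if it fixes $Z$. ∎

## 3. Proof of Theorem 1

### Part (a)

For $i=(p,q)$, the space $C_i(N)$ is the kernel of the difference map $N_{p,q+1}\oplus N_{p+1,q}\to N_{i^+}$. Its cokernel has dimension $\varepsilon_{i^+}(N)$. Thus
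$$\dim C_i(N)=\nu_{p,q+1}+\nu_{p+1,q}-\nu_{i^+}+\varepsilon_{i^+}(N).\tag{1}$$
This map does not involve the vertex $i$, so
$$\varepsilon_{i^+}(N)=\varepsilon_{i^+}(M)\qquad\text{for }(N,M,\iota)\in\mathcal C.\tag{2}$$

Suppose that $\varepsilon_i(Z)>0$ and $\varepsilon_{i^+}(Z)=0$. Choose a component $Y\supset E_iZ$. For general $M\in Z$, choose $(N,M,\iota)\in\mathcal C$. Then $N\in Y$, and $\varepsilon_{i^+}(N)=0$ by (2). This is the least possible value, so $N\in Y^\circ$ by (1). Hence $Z\subset F_iY$. Since $F_iY$ is irreducible and $Z$ is a component, $Z=\tilde f_iY$.

If $Z\ne u$, then $\varepsilon_i(Z)>0$ for some $i$, for example a minimal vertex of the support. A maximal $i$ with $\varepsilon_i(Z)>0$ has $\varepsilon_{i^+}(Z)=0$. Induction on the total dimension proves (a).

### Part (b)

Let $y$ be obtained from $x$ by lengthening $[q+1,b]$ to $[q,b]$ in column $p$. Then both $s_i(c)$ and $s_{i^+}(c)$ increase by $1$ for $c\le b$ and are unchanged for $c>b$. Consequently:

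* $b$ maximizes $s_i^x$ if and only if $b$ is the largest maximizer of $s_i^y$;
* $b+1$ is the smallest maximizer of $s^x_{i^+}$ if and only if $b+1$ maximizes $s^y_{i^+}$.

So $\tilde f_ix=y$ is equivalent to $\tilde e_iy=x$, and in that case
$$\varepsilon_i(y)=\varepsilon_i(x)+1,\qquad\varepsilon_{i^+}(y)=\varepsilon_{i^+}(x).\tag{3}$$
It follows that $\mathcal T$ is a crystal.

The link with geometry is a matching argument, similar to the bracketing rule for multisegments (see [CT]).

**Lemma 5.** *Let $U,T$ have bases labelled by integers in $[q,m]$. Let $A:U\to T$ be general among the maps sending each basis vector of label $c$ into the span of those of label at most $c$. Put $s(b)=\dim T^{\ge b}-\dim U^{\ge b}$ for $q\le b\le m+1$, where superscripts restrict the labels.*

1. *$\dim\operatorname{coker}A=\max s$.*
2. *If $\max s>0$, the least label on which a general functional killing $\operatorname{im}A$ is nonzero is the largest maximizer of $s$.*
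3. *Let $b+1$ be the smallest maximizer of $s$. If $b+1=q$, then $\ker A=0$. Otherwise $b$ is the greatest label occurring in a general vector of $\ker A$.*

*Proof.* The rank of a general matrix with a prescribed zero pattern is the size of a maximum matching between rows and columns. By the defect form of Hall's theorem, $\dim\operatorname{coker}A$ is the maximum, over sets $J$ of rows, of $|J|$ minus the number of columns adjacent to $J$. If the least label in $J$ is $b$, the adjacent columns are those of label at least $b$. This gives the first claim.

Apply that claim to the block $U^{\ge b}\to T^{\ge b}$. The functionals killing both $\operatorname{im}A$ and $T^{<b}$ form a space of dimension $\max_{c\ge b}s(c)$. This gives the second claim.

Applying it to the block $U^{<b}\to T^{<b}$ gives $\dim(\ker A\cap U^{<b})=\max_{c\le b}s(c)-s(q)$. This gives the third. ∎

Let $O_x\subset\operatorname{Rep}_G(\nu)$ be the set of modules with column barcodes $x$. It is the preimage of an orbit under the map forgetting the horizontal arrows, so it is locally closed. Fix columns $M_1,\dots,M_n$ with these barcodes, decomposed into intervals. Then $O_x$ is swept out by the vector space $\prod_p\operatorname{Hom}(M_{p-1},M_p)$ under changes of basis, so it is irreducible.

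Finitely many $O_x$ partition $\operatorname{Rep}_G(\nu)$. Hence $Z=\overline{O_{x(Z)}}$, which proves injectivity. We may compute generic properties using fixed columns and general horizontal maps.

For interval modules,
$$\operatorname{Hom}([a,b],[a',b'])\ne0\iff a'\le a\le b'\le b.\tag{4}$$
The space $T_{p,q}=M_{p,q}/\operatorname{im}M_{p,q-1}$ has as basis the generators of the bars of $x_p$ born at $q$. Label them by their ends. By (4), the induced map $A_i:T_{p-1,q}\to T_{p,q}$ is as in Lemma 5, with $s=s_i^x$. Since $\operatorname{Hom}(M,S_i)=(\operatorname{coker}A_i)^*$, we obtain $\varepsilon_i(Z)=\varepsilon_i(x(Z))$. The map clearly preserves $\mathrm{wt}$, and hence also $\varphi_i$.

*General kernels.* Let $M\in Z$ and $0\ne\lambda\in\operatorname{Hom}(M,S_i)$ be general. Let $w$ generate a shortest bar $[q,b]$ on which $\lambda$ is nonzero. By Lemma 5, $b$ is the largest maximizer of $s_i^{x(Z)}$.

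Replace every other generator $w'$ born at $q$ by $w'-\lambda(w')\lambda(w)^{-1}w$. By (4) this is an automorphism of the column, and afterwards $\lambda$ is supported on one bar. So passing to $\ker\lambda$ shortens $[q,b]$ to $[q+1,b]$ and changes no other bar.

*General extensions.* Let $N\in Y$ and $(v,v')\in C_i(N)$ be general, with $v\in N_{p,q+1}$. A vector $v$ occurs in such a pair exactly when its class in $T_{p,q+1}$ lies in $\ker A_{i^+}$. So this class is a general vector of that kernel.

Changing the adjoined vector $w$ by an element of $N_i$, we may assume that $v$ is a combination of generators born at $q+1$. If $v=0$, the extension adds a bar $[q,q]$. Otherwise let $[q+1,b]$ be a longest bar occurring in $v$. By (4) we may take $v$ as its generator, and the extension lengthens it to $[q,b]$. In both cases, Lemma 5 says that $b+1$ is the smallest maximizer of $s_{i^+}^{x(Y)}$, with $b=q$ in the first case.

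Now let $x=x(Y)$ and $y=x(Z)$. If $\tilde f_iY=Z$, then also $\tilde e_iZ=Y$, so both computations apply. They involve the same $b$, as one sees by comparing the bars born at $q$. Thus $b$ is the largest maximizer of $s_i^y$, so it maximizes $s_i^x$, and $\tilde f_ix=y$.

Conversely, suppose that $\tilde f_ix=y$. A general kernel $N$ in a general $M\in Z$ has barcodes $\tilde e_iy=x$, so $N\in Y$. By (2) and (3),
$$\varepsilon_{i^+}(N)=\varepsilon_{i^+}(M)=\varepsilon_{i^+}(y)=\varepsilon_{i^+}(x)=\varepsilon_{i^+}(Y).$$
So $N\in Y^\circ$ by (1). Hence $Z\subset F_iY$, and $Z=\tilde f_iY$. ∎

## 4. Proof of Theorem 2

A ladder module is a morphism $\phi$ between two representations of $[n]$, and $O_x$ is the locus where $\operatorname{rank}\phi_p=r_p$ for all $p$. These strata go back to Schofield [Sc]; see also [F, §5]. We determine which of their closures are components.

Choose splittings $M_{p,1}=K_p\oplus R_p$ and $M_{p,2}=R_p\oplus C_p$ with $\phi_p(v,w)=(w,0)$. The horizontal maps in the two rows then have the form
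$$\begin{pmatrix}\kappa&\alpha\\0&\rho\end{pmatrix},\qquad\begin{pmatrix}\rho&\beta\\0&\gamma\end{pmatrix},$$
with arbitrary blocks. So for general $M\in O_x$, the pair $K=(K_p,\kappa)$, $C=(C_p,\gamma)$ is a general pair of representations of $[n]$ with dimension vectors $k,c$.

**Claim.** *$\overline{O_x}$ is a component if and only if $\operatorname{Hom}(K,C)=0$ for this general pair.*

Suppose that $0\ne\psi\in\operatorname{Hom}(K,C)$. Define $M(t)$ by $\phi_p(v,w)=(w,t\psi_pv)$ and the horizontal maps
$$\begin{pmatrix}\kappa&\alpha\\t\beta\psi&\rho\end{pmatrix},\qquad\begin{pmatrix}\rho&\beta\\t\psi\alpha&\gamma\end{pmatrix}.$$
The squares commute because $\psi\kappa=\gamma\psi$. We have $M(0)=M$. For $t\neq0$ some $\phi_p$ has rank greater than $r_p$, so $M(t)\notin\overline{O_x}$. A general point of a component has a neighbourhood inside that component. Hence $\overline{O_x}$ is not a component.

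Suppose instead that $\operatorname{Hom}(K,C)=0$. Near $M$, the block $R_p\to R_p$ of $\phi_p$ is invertible. Row and column operations, depending regularly on the module and trivial at $M$, bring $\phi_p$ to the form $(v,w)\mapsto(w,\psi_pv)$.

Let $\kappa',\gamma'$ be the $K\to K$ and $C\to C$ blocks of the horizontal maps of such a nearby module. The $K_p\to C_{p+1}$ block of the commutativity relation reads $\psi\kappa'=\gamma'\psi$. Vanishing of Hom is an open condition on $(\kappa',\gamma')$, so $\psi=0$ near $M$. Thus $O_x$ contains a neighbourhood of $M$, which proves the claim.

For general $K$, the map $K_a\to K_b$ has rank $\min_{[a,b]}k$. So $K$ has a bar born at $a$ and containing $b$ exactly when $\min_{[a,b]}k>k_{a-1}$. Dually, $C$ has a bar ending at $b$ and containing $a$ exactly when $\min_{[a,b]}c>c_{b+1}$. By (4), $\operatorname{Hom}(K,C)\ne0$ if and only if both hold for some $a\le b$. This proves the criterion $(*)$.

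The table follows from Theorem 1(b), using $s_j(3)=0$ for every $j$ and
$$s_{(p,1)}(1)=k_p+r_p-k_{p-1}-r_{p-1},\quad s_{(p,1)}(2)=r_p-r_{p-1},\quad s_{(p,2)}(2)=c_p-c_{p-1}.\qquad∎$$

For example, take $n=2$, with dimension $2$ at $(2,2)$ and dimension $1$ elsewhere. The components are $(k;r;c)=(0,0;1,1;0,1)$ and $(1,0;0,1;1,1)$. The operator $\tilde e_{(1,1)}$ kills the first and not the second, in agreement with the example in [HY, §5].

## 5. Proof of Theorem 3

### 5.1. Part (a)

Take a unit three-dimensional cube in $G$ containing the least vertex $o$. Let $\nu$ equal $r\ge1$ on the cube minus its top vertex, and $0$ elsewhere. The modules whose arrows within the support are all invertible form a single open orbit. Its closure $Z_r$ is a component, and $\varepsilon_i(Z_r)=0$ for $i\ne o$.

A general $N\in E_oZ_r$ consists of a hexagon of isomorphisms with trivial monodromy, together with a hyperplane $N_o$. Compose one arrow of the hexagon with an automorphism that fixes this hyperplane pointwise and scales a complementary line by $t$. This gives a curve of modules through $N$, with nontrivial monodromy for $t\ne1$.

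The curve therefore leaves $E_oZ_r$, so $E_oZ_r$ is not a component. Thus every $\tilde e_i$ kills every $Z_r$. Together with Theorem 1(a), this proves (a).

### 5.2. Reduction to subposets

**Lemma 6.** *If $P$ is a subposet of $G$, there is an $\operatorname{Aut}(\Bbbk)$-equivariant injection $B(P)\to B(G)$ preserving stable birational classes.*

*Proof.* For a representation $N$ of $P$, let $\widehat N$ be its left Kan extension:
$$\widehat N_x=\operatorname*{colim}_{y\in P,\ y\le x}N_y.$$
Each $\widehat N_x$ is the cokernel of a matrix depending regularly on $N$, and $\widehat N|_P=N$.

Given $Y\in B(P)$, let $\nu_x$ be the generic value of $\dim\widehat N_x$ on $Y$. Let $Y_0\subset Y$ consist of the points that attain all these values and lie on no other component. It is open in the representation variety of $P$.

Let $\Omega\subset\operatorname{Rep}_G(\nu)$ be the open set where $M|_P\in Y_0$ and $\bigoplus_{y\in P,\,y\le x}M_y\to M_x$ is surjective for every $x$. On $\Omega$ the natural map $\widehat{M|_P}\to M$ is surjective, hence bijective. So $\Omega\to Y_0$ is the bundle of bases of the vector bundles $\widehat N_x$ for $x\notin P$.

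Therefore $\overline\Omega$ is a component, stably birational to $Y$, from which $Y$ is recovered by restriction. The construction commutes with field automorphisms. ∎

Give $\mathbb R^3$ the coordinatewise order. A finite subset on which each coordinate takes at most $N$ values is isomorphic to a subposet of $[N]^3$. By Lemmas 4 and 6, it remains to construct suitable subsets.

### 5.3. A disc with holes

Let $\delta=(1,1,1)$, and call $x_1+x_2+x_3$ the *level* of $x$. Let $R\subset\mathbb Z^3$ consist of the points of level $0$, $1$ or $2$. Projection along $\delta$ identifies $R$ with the vertices of the triangular lattice in the plane. The graph distance is $d(x,y)=\max_j(x_j-y_j)-\min_j(x_j-y_j)$.

The triangles of this lattice are the chains $x<x+e_a<x+e_a+e_b$ with $x$ of level $0$ and $a\ne b$. The only other three-element chains in $R$ are $x<x+e_a<x+2e_a$. In particular, adjacent points are comparable, and points at distance at least $3$ are incomparable. For $z$ of level $0$, its *link* is the hexagon of its six neighbours, namely $(z+\{0,1\}^3)\setminus\{z,z+\delta\}$.

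Choose the following data:

* a finite set $H$ of points of level $0$ with even coordinates, called *holes*;
* a ball $D\subset R$ about $0$ containing their links in its interior, and put $\Sigma=D\setminus H$;
* subsets $\Gamma^-\subset D$ and $\Gamma^+\subset\Sigma\cup(H+\delta)$.

Distinct holes are at distance at least $4$, so the triangles with vertices in $\Sigma$ form a disc with $|H|$ holes. Define
$$P_0=D\cup(H+\tfrac12\delta)\cup(H+\delta),\qquad P=(\Gamma^--\tfrac13\delta)\cup P_0\cup(\Gamma^++\tfrac13\delta).$$
Call a representation *locally constant* if all its structure maps are invertible.

**Lemma 7.**

1. *Locally constant representations of $\Sigma$ are the same as local systems $V$ on the disc with holes.*
2. *Let $V_z$ be the fibre at a chosen point of the link of $z\in H$, and let $g_z$ be the counterclockwise monodromy around that link. An extension $M$ of $V$ to $P_0$ amounts to giving, for each hole, maps*
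$$M_z\xrightarrow{\ \alpha\ }V_z\xrightarrow{\ \beta\ }M_{z+\delta},\qquad (g_z-1)\alpha=0,\quad\beta(g_z-1)=0,$$
*together with a factorization of $\beta\alpha$ through $M_{z+\delta/2}$.*
3. *A representation of $P$ amounts to representations $M$ of $P_0$, $L$ of $\Gamma^-$ and $W$ of $\Gamma^+$, with arbitrary morphisms $L\to M|_{\Gamma^-}$ and $M|_{\Gamma^+}\to W$.*

*Proof.* (1) The triangles give the relations of a local system. If $x$ and $x+2e_a$ lie in $\Sigma$, their midpoint lies in $D$ and has level $1$, so it lies in $\Sigma$. The map for $x<x+2e_a$ is therefore determined, and it imposes no further condition.

(2) In $P_0$, the point $z+\delta/2$ is comparable only with $z$ and $z+\delta$. The points of $D$ strictly above $z$ are those of its link and the points $z+2e_a$. So the maps from $M_z$ to $V$ are given by $\alpha$.

Now let $y\in D\setminus\{z\}$ satisfy $y\le z+\delta$. The entries of $y-z$ are at most $1$ and have sum $0$, $1$ or $2$. So one or two of them equal $1$, and all are at least $-2$. Hence $y$ is not a hole, $d(y,z)\le3$, and $y\vee z$ is the least point of the link above $y$. Thus the maps from $V$ to $M_{z+\delta}$ are given by $\beta$. The only remaining condition is that the composites from $z$ to $z+\delta$ agree.

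(3) It suffices to show that, for points of $P$ written with $x,y\in P_0$ and $s,t\in\{-1,0,1\}$,
$$x+\tfrac t3\delta\le y+\tfrac s3\delta\iff x\le y\text{ and }t\le s.$$
For integral $x,y$ and $t\le s$ this is clear. For integral $x,y$ and $t>s$, the left side says $x+\delta\le y$. Comparing levels gives $(x,y)=(z,z+\delta)$ for a hole $z$. But then $t\le0\le s$ by the choice of $\Gamma^\pm$, a contradiction. Finally, the only points strictly below $z+\delta/2$ are $z$ and possibly $z-\delta/3$. The only points strictly above it are $z+\delta$ and possibly $z+4\delta/3$. ∎

A *ring* is the closed lattice polygon at a fixed distance from a point or from a lattice segment. Below, $\Gamma^-$ and $\Gamma^+$ are each a union of rings and segments. The pieces of each are mutually incomparable, so $L$ and $W$ can be chosen on them independently.

### 5.4. Part (b)

Let $H$ consist of $0$ and the six permutations of $(2,-2,0)$. Let $D$ have radius $15$. Let $\Gamma^-$ consist of the rings of radii $6,9,12,15$ about $0$, and let $\Gamma^+=\varnothing$. Coordinates on $D$ lie in $[-10,10]$. So each coordinate takes at most $21+21+3=45$ values on $P$.

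Fix $r\ge2$. Assign dimension $2r$ on $\Sigma$, dimensions $r,0,r$ at $z,\ z+\delta/2,\ z+\delta$, and dimensions $r,r,r,r-1$ on the four rings. Let $\Omega$ be the open set of representations of $P$ satisfying these conditions:

* $M|_\Sigma$ and $L$ are locally constant, and $L\to M$ is injective;
* at each hole, $\alpha$ is injective and $\beta$ is surjective;
* the four subspaces given by $L$, transported to one fibre along a fixed ray, are simultaneously preserved only by scalar endomorphisms.

On $\Omega$ we have $\beta\alpha=0$, so $\operatorname{im}\alpha=\ker\beta$. Hence $(g_z-1)^2=0$ and $\det g_z=1$. The four rings are homotopic. Their common monodromy preserves the four subspaces, so it is a scalar $\zeta(M)$. It is also a product of conjugates of the $g_z$, so $\zeta(M)^{2r}=1$.

The regular function $\zeta$ is therefore constant on each irreducible component of $\Omega$. Moreover $\zeta(\sigma M)=\sigma\zeta(M)$ for $\sigma\in\operatorname{Aut}(\Bbbk)$.

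We show that every $\zeta$ with $\zeta^r=1$ occurs, using a variant of Whitehead's lemma. Let $U^+,U^-\subset GL_{2r}$ be the upper and lower block unitriangular groups, with blocks of size $r$. For $A,Q\in GL_r$ and $b=Q^{-1}(A-1)$,
$$\begin{pmatrix}1&Q\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}\begin{pmatrix}1&-A^{-1}Q\\0&1\end{pmatrix}=\begin{pmatrix}A&0\\b&Q^{-1}A^{-1}Q\end{pmatrix}.$$
So $\operatorname{diag}(A,Q^{-1}A^{-1}Q)\in U^+U^-U^+U^-$.

Define $\Delta e_j=\zeta^{-2j}e_j$ and $Qe_j=e_{j+1}$ for $j\in\mathbb Z/r$. Then $Q^{-1}\Delta^{-1}Q=\zeta^2\Delta^{-1}$, and
$$\zeta\cdot1=\operatorname{diag}(\Delta,\zeta^2\Delta^{-1})\operatorname{diag}(\zeta^{-1}\Delta,\zeta\Delta^{-1})^{-1}\in U^+U^-U^+U^-U^+U^-U^+.$$
The fundamental group of the disc with seven holes is free on loops around the holes whose product is the ring loop. Use these seven factors as their monodromies. Each factor acts trivially on an $r$-dimensional subspace and on the quotient by it, which supplies $\alpha$ and $\beta$.

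On the annulus $5\le d(x,0)\le15$ the monodromy is scalar, so any four subspaces of the right dimensions define $L$. Identify a fibre with $S\oplus S$, where $S$ is the space of polynomials in $t$ of degree less than $r$. Take
$$S\oplus0,\qquad0\oplus S,\qquad\{(f,f):f\in S\},\qquad\{(f,tf):\deg f<r-1\}.$$
An endomorphism preserving the first three is $T\oplus T$. Preserving the fourth forces $T(t^j)=t^jT(1)$ for $j<r$, so $T$ is scalar. We have obtained a point of $\Omega$ with the given value $\zeta$.

A component through this point has an $\operatorname{Aut}(\Bbbk)$-orbit at least as large as the degree of $\zeta$ over the prime field. These degrees are unbounded as $r$ and $\zeta$ vary, in every characteristic. By Lemma 6, the orbit sizes in $B(G)$ are unbounded. They are finite, and constant on connected components by Lemma 4. This proves (b).

### 5.5. Part (c)

A *configuration* consists of finite sets $\mathcal P,\mathcal L$ and a subset $J\subset\mathcal P\times\mathcal L$. A *realization* assigns points $[v_a]\in\mathbb P^2$ to $a\in\mathcal P$ and lines $[\xi_c]\in(\mathbb P^2)^*$ to $c\in\mathcal L$, with $\xi_c(v_a)=0$ for $(a,c)\in J$.

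Call a realization *regular* if these equations have linearly independent differentials there. Equivalently, the system
$$\sum_a\lambda_{ac}v_a=0\quad(c\in\mathcal L),\qquad\sum_c\lambda_{ac}\xi_c=0\quad(a\in\mathcal P)\tag{5}$$
in the unknowns $(\lambda_{ac})_{(a,c)\in J}$ has only the zero solution. Let $\mathcal R$ be the variety of regular realizations.

**Step 1. For some configuration, $X$ is stably birational to a component of $\mathcal R$.**

We use von Staudt's constructions, as in Mnëv's universality theorem (see [LV]). The variety $X$ is birational to an irreducible hypersurface $h=0$ in some $\mathbb A^l$, with $h$ defined over the algebraic closure of the prime field. Normalize one coefficient of $h$ to be $1$. The product of the distinct conjugates of $h$ is squarefree. Up to a scalar, it is the image of some $f\in\mathbb Z[t_1,\dots,t_l]$.

Start with four points in general position. Use them as the origin, the point $(1,1)$, and the horizontal and vertical points at infinity. Joins and intersections produce the axes, the line at infinity, the diagonal and its point at infinity, the line $x=1$, and the point $(1,0)$. Add $l$ finite points $(t_j,0)$ on the $x$-axis.

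Given $(s,0)$ and $(t,0)$, horizontal and vertical lines produce $(t,t)$, $(s,t)$ and $(1,t)$. The line of slope one through $(s,t)$ meets the $x$-axis at $(s-t,0)$. The line through the origin and $(1,t)$ meets $x=s$ at $(s,st)$, from which we obtain $(st,st)$ and $(st,0)$. For all values of $s,t$, each step joins two distinct points or intersects two distinct lines.

In this way construct $(f(t_1,\dots,t_l),0)$. Give the output of every step a new label, with its two defining incidences. Finally, require the last point to lie on the $y$-axis.

Consider the open set where the first four points are in general position and the $t_j$ are finite. There, by induction on the steps, all equations but the last have independent differentials and cut out $PGL_3\times\mathbb A^l$. The last equation restricts to $f=0$. Since $f$ is squarefree, the component $PGL_3\times\{h=0\}$ is generically regular.

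**Step 2. Each component of $\mathcal R$ is stably birational to an element of $B(P)$ for some finite $P\subset\mathbb R^3$.**

Number each of $\mathcal P$ and $\mathcal L$ by $1,2,\dots$. Write $\langle s,t\rangle$ for the point of $R$ congruent to $se_1+te_2$ modulo $\delta$. Take as holes the points $z_{ac}=\langle30a,30c\rangle$ for $(a,c)\in J$. They have level $0$ and even coordinates. Consider the segments
$$\gamma_c=\{\langle s,30c\rangle:0\le s\le30(|\mathcal P|+1)\},\qquad\gamma'_a=\{\langle30a,t\rangle:0\le t\le30(|\mathcal L|+1)\}.$$
Surround each segment by four rings, at distances $4,7,10,13$. These rings avoid the holes and enclose exactly the holes on that segment. Take $D$ large enough to contain them.

Let $\Gamma^-$ consist of the $\gamma_c$ and their rings. Let $\Gamma^+$ consist of the $\gamma'_a$ and their rings, with each hole $z$ replaced by $z+\delta$. The pieces of $\Gamma^-$ are mutually incomparable, since their distances are at least $3$. The same holds for $\Gamma^+$, because points of $D$ below $z+\delta$ are within distance $3$ of $z$.

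Assign dimension $3$ on $\Sigma$, and dimensions $2,1,2$ at $z,\ z+\delta/2,\ z+\delta$. Give $L$ and $W$ dimension $2$ on segments and dimension $1$ on rings. Let $\Omega$ be the open set defined by these conditions:

* $M|_\Sigma$, $L$ and $W$ are locally constant, $L\to M$ is injective, and $M\to W$ is surjective;
* at each hole, $\alpha$ is injective, $\beta$ is surjective, and $\beta\alpha\ne0$;
* for each segment, the four lines or planes given by its rings (images of $L$, or kernels of $M\to W$) are in general position, after transport to the initial point of the segment along its prolongation.

*The holes.* On $\Omega$, each $\beta\alpha$ has rank one. So the line $\ell_z=\ker\beta$ lies in the plane $\Pi_z=\operatorname{im}\alpha$, and $M_{z+\delta/2}$ is identified with $\Pi_z/\ell_z$. By Lemma 7, $\eta_z=g_z-1$ is a section of the line bundle
$$\Lambda_z=\operatorname{Hom}(V_z/\Pi_z,\ell_z)$$
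over $\Omega$.

*The rings.* Follow $\gamma_c$, passing each hole on the same side along its link. The images of $L$ and the planes $\Pi_z$ fit together into a parallel field of planes along this path. Transport the $\eta_z$, for the holes $z$ on $\gamma_c$, back to the initial point. They all kill one plane and have image inside it, so their pairwise products vanish.

The monodromy around the rings of $\gamma_c$ is therefore
$$\prod_z(1+\eta_z)=1+\sum_z\eta_z.$$
It is unipotent. It also preserves four lines in general position, so it is scalar. Hence the transported $\eta_z$ sum to zero.

The same argument applies along $\gamma'_a$. There the transported $\eta_z$ all have image in one line and kill that line, and the monodromy preserves four planes in general position.

These transported sums define a map of vector bundles on $\Omega$,
$$\Phi:\bigoplus_{z\in H}\Lambda_z\longrightarrow\operatorname{End}(\Bbbk^3)^{\mathcal L\sqcup\mathcal P},$$
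and we have shown that $\Phi((\eta_z)_z)=0$. Let $\Omega'\subset\Omega$ be the open set where $\Phi$ is injective. On $\Omega'$ all $\eta_z$ vanish, so $V$ has trivial monodromy.

*Identifying $\Omega'$.* At a point of $\Omega$ where $V$ has trivial monodromy, identify all its fibres with the fibre $\Bbbk^3$ at one base vertex. The planes $\Pi_c=\ker\xi_c$ along the $\gamma_c$ and the lines $\ell_a=\Bbbk v_a$ along the $\gamma'_a$ form a realization of the configuration. The line $\Lambda_{z_{ac}}$ is spanned by $v_a\otimes\xi_c$. So $\ker\Phi$ is the solution space of (5), and the point lies in $\Omega'$ exactly when the realization is regular.

Conversely, take a regular realization. Let $V$ be constant, and put $\Pi_c,\ \Pi_c/\ell_a,\ \Bbbk^3/\ell_a$ at $z_{ac},\ z_{ac}+\delta/2,\ z_{ac}+\delta$. Put $L=\Pi_c$ on $\gamma_c$ and $W=\Bbbk^3/\ell_a$ on $\gamma'_a$. For the rings of each segment, choose any quadruple of lines or planes in general position. By Lemma 7 this defines a representation of $P$, and it lies in $\Omega'$.

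Thus a point of $\Omega'$ is precisely a regular realization, a choice of these quadruples, and a basis of the resulting space at every vertex other than the base vertex. The constructions in both directions are algebraic. So $\Omega'\to\mathcal R$ is Zariski locally trivial, with fibre a product of copies of $PGL_3$ and general linear groups. Since $\Omega'$ is open in a representation variety of $P$, Step 2 follows.

Steps 1 and 2, together with Lemmas 6 and 4, prove (c). ∎
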